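\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\dcat}{\mathsf{dcat}}
\newcommand{\wcat}{\mathsf{wcat}}
\newcommand{\TC}{\mathsf{TC}}
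\newcommand{\dTC}{\mathsf{dTC}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pt}{\mathrm{pt}}

\title[Distributional category of complexes without torsion]{Distributional category of simply-connected complexes without torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Distributional category and distributional topological complexity are probabilistic versions of the Lusternik--Schnirelmann category and of topological complexity. They are known to differ from the classical invariants for some spaces with torsion in the fundamental group. We show that no torsion is needed, either in the fundamental group or in homology. We construct simply-connected finite complexes with only even-dimensional cells, of distributional category one and arbitrarily large category, and simply-connected closed manifolds with torsion-free homology, of distributional category two and arbitrarily large category. Both values are optimal. The distributional topological complexity of these spaces is bounded, and their topological complexity is not.
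\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

The topological complexity $\TC(X)$ of Farber \cite{F1} counts the continuous rules needed to plan motions in a space $X$. The Lusternik--Schnirelmann category $\cat(X)$ does the same for motions with a fixed goal. Dranishnikov and Jauhari \cite{DJ} replaced the ordered list of rules by a continuously varying probability measure on paths, and counted the paths in its support. The resulting homotopy invariants are the \emph{distributional category} $\dcat(X)$ and the \emph{distributional topological complexity} $\dTC(X)$, whose definitions are given in Section \ref{Distributional category}. Knudsen and Weinberger \cite{KW} independently introduced the same idea, with another topology on the space of measures. Forgetting the order of the rules gives
\[
  \dcat(X)\le\cat(X)\quad\text{and}\quad\dTC(X)\le\TC(X).
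\]

These inequalities can be far from equalities. For example, $\dcat(\R P^n)=\dTC(\R P^n)=1$ for all $n\ge 1$ \cite{DJ,KW}, and similar gaps occur for classifying spaces of finite groups \cite{KW} and for lens spaces \cite{Dr}. In every example of strict inequality that we know from the literature, the fundamental group has torsion.

Without torsion, the known results point towards equality. Knudsen and Weinberger \cite{KW} proved an Eilenberg--Ganea theorem for their invariant for all torsion-free groups. Jauhari \cite{J} proved $\dcat=\cat$ for closed $3$-manifolds, and for a class of essential manifolds, with torsion-free fundamental group. Jauhari and Oprea \cite{JO} proved it for a class of cohomologically symplectic manifolds, and Jauhari and Knudsen \cite{JK} found a class of groups with $\dTC=\TC$. Moreover, the rational cup-length is a lower bound for $\dcat$ \cite{DJ}, so the equality holds for products of spheres and for complex projective spaces. Jauhari \cite{J} asked which spaces satisfy $\dcat(X)=\cat(X)$. We consider the following basic case of this problem.

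\begin{question}
  \label{question}
  Does every simply-connected finite complex $X$ satisfy $\dcat(X)=\cat(X)$ and $\dTC(X)=\TC(X)$? Is this true at least when $H_*(X;\Z)$ is torsion-free?
\end{question}

Our first aim is to answer Question \ref{question} in the negative, with the smallest possible value of $\dcat$. The examples are as follows. Let $G=Sp(1)$ be the group of unit quaternions, and let $\g=\mathrm{Im}\,\HH$ be its adjoint representation. For a real representation $U$ of $G$, let $\xi_n(U)$ be the vector bundle $S^{4n+3}\times_GU\to\HH P^n$. Let $\Sym(\g)$ be the $5$-dimensional space of traceless self-adjoint endomorphisms of $\g$. We define the Thom space
\begin{equation}
  \label{def X}
  X(n,r)=\Th(\xi_n(V_r)),\quad\text{where}\quad V_r=(\Lambda^2\Sym(\g))^{\oplus r}.
\end{equation}
It has a cell decomposition
\begin{equation}
  \label{cells}
  X(n,r)=S^{10r}\cup e^{10r+4}\cup\cdots\cup e^{10r+4n},
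\end{equation}
so it is $(10r-1)$-connected and its homology is torsion-free.

\begin{theorem}
  \label{main1}
  Let $r\ge 2$. Then
  \[
    \dcat(X(n,r))=1\quad\text{and}\quad\dTC(X(n,r))\le 3
  \]
  for all $n\ge 0$, whereas $\cat(X(n,r))$ and $\TC(X(n,r))$ tend to infinity with $n$.
\end{theorem}

It follows that $\dcat\le\cat$ is the only relation between the two invariants on non-contractible spaces of this kind.

\begin{corollary}
  \label{all pairs}
  For any integers $1\le a\le b$, there is a simply-connected finite complex $X$ with only even-dimensional cells such that
  \[
    \dcat(X)=a\quad\text{and}\quad\cat(X)=b.
  \]
\end{corollary}

For the upper bound, we observe that the Thom space of a vector bundle with a line subbundle has distributional category at most one. The bundle $\xi_n(V_r)$ acquires a line subbundle on an $\R P^2$-bundle over $\HH P^n$. We show that the Becker--Gottlieb transfer \cite{BG} of this $\R P^2$-bundle exists on $X(n,r)$ itself, without any suspension. This step uses the $SO(3)$-equivariant self-map of $S^4$ of degree zero, which goes back to Conner and Montgomery \cite{CM}. For the lower bound, cup products are of no help, as they all vanish. We use instead the weak category of Berstein and Hilton \cite{BH}, and we detect the iterated reduced diagonals by Carlsson's solution of the Segal conjecture \cite{Ca}. The idea of using Carlsson's theorem to show that a category-type invariant is unbounded appears in the work of Bartsch \cite{Ba} on Borsuk--Ulam theorems.

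Our second aim is to obtain the same behavior for closed manifolds.

\begin{theorem}
  \label{main2}
  For any positive integers $k$ and $q$, there is a $q$-connected closed smooth manifold $M$ with torsion-free homology such that
  \[
    \dcat(M)=2,\quad\dTC(M)\le 8\quad\text{and}\quad\TC(M)\ge\cat(M)\ge k.
  \]
\end{theorem}

The value $2$ cannot be lowered. Indeed, by the rational cup-length bound and Poincar\'e duality, a simply-connected closed manifold with torsion-free homology and $\dcat=1$ is a homotopy sphere.

Our proofs give no estimate for the dimension in which a prescribed gap first appears. We therefore add an explicit example of dimension $10$, where the gap comes from a Hopf invariant that vanishes after symmetrization.

\begin{proposition}
  \label{main3}
  We have
  \[
    \dcat(Sp(2))=\dTC(Sp(2))=2<3=\cat(Sp(2))=\TC(Sp(2)).
  \]
\end{proposition}

Section \ref{Distributional category} collects the basic properties of the distributional invariants and treats Thom spaces with a line subbundle. In Section \ref{complex X}, we compute $\dcat(X(n,r))$. In Section \ref{Weak category}, we estimate the weak category and deduce Theorem \ref{main1} and Corollary \ref{all pairs}. Theorem \ref{main2} is proved in Section \ref{manifolds}, and Proposition \ref{main3} in Section \ref{Sp2}. Section \ref{Problems} contains some remaining questions.

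%%%%% Section 2 %%%%%

\section{Distributional category}\label{Distributional category}

All categorical invariants are normalized to be zero on a point. For a separable metric space $Z$, let $\B_k(Z)$ be the set of probability measures on $Z$ supported on at most $k$ points, with the L\'evy--Prokhorov metric. This metric induces the topology of weak convergence. We write $\delta_z$ for the Dirac measure at $z$, and $\mu(z)$ for the mass of $\mu$ at $z$. For a path-connected separable metric space $X$ with basepoint $x_0$, let $PX$ be the space of paths $\gamma\colon[0,1]\to X$ with $\gamma(1)=x_0$.

\begin{definition}
  \cite[\S 3]{DJ}
  A \emph{$k$-distributed contraction} of $X$ is a continuous map $H\colon X\to\B_k(PX)$ such that every path in $\supp H(x)$ starts at $x$. The distributional category $\dcat(X)$ is the least $k$ such that $X$ has a $(k+1)$-distributed contraction. Likewise, $\dTC(X)$ is the least $k$ for which there is a continuous map $X\times X\to\B_{k+1}(X^{[0,1]})$ whose value at $(x,y)$ is supported on paths from $x$ to $y$.
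\end{definition}

We say that $Y$ \emph{dominates} $X$ if some map $Y\to X$ has a right homotopy inverse.

\begin{proposition}
  \cite[\S\S 3, 4]{DJ}
  \label{basic}
  Let $X$ and $Y$ be connected finite complexes.
  \begin{enumerate}
    \item If $Y$ dominates $X$, then $\dcat(X)\le\dcat(Y)$.
    \item The cup-length of $H^*(X;\Q)$ is at most $\dcat(X)$, and $\dcat(X)\le\cat(X)$.
    \item $\dTC(X)\le\dcat(X\times X)\le(\dcat(X)+1)^2-1$.
    \item $\dcat(X\vee Y)=\max\{\dcat(X),\dcat(Y)\}$.
    \item If $X$ is a topological group, then $\dTC(X)=\dcat(X)$.
  \end{enumerate}
\end{proposition}

By definition, $\dcat(X)=0$ if and only if $X$ is contractible. We also use some standard facts about the classical invariants \cite{CLOT,F1}: the statements (1) and (4) hold for $\cat$, attaching a cell raises $\cat$ by at most one, and $\cat(X)\le\TC(X)$.

We write $D(\xi)$ and $S(\xi)$ for the disc and sphere bundles of a Euclidean vector bundle $\xi$. The next proposition extends the equality $\dcat(\R P^n)=1$ of \cite{DJ,KW}, since $\R P^n$ is the Thom space of a line bundle.

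\begin{proposition}
  \label{line subbundle}
  Let $\xi$ be a real vector bundle over a finite complex $B$. If $\xi$ has a line subbundle, then $\dcat(\Th(\xi))\le 1$.
\end{proposition}

\begin{proof}
  Write $\xi=\lambda\oplus\xi'$ with $\lambda$ a line bundle. Then $\Th(\xi)$ is the quotient of $D(\lambda)\times_BD(\xi')$ in which the points $(v,w)$ with $|v|=1$ or $|w|=1$ are collapsed to the basepoint. For a point $(v,w)$ over $b\in B$ and a unit vector $u\in\lambda_b$, the path
  \[
    \gamma_u(t)=[(1-t)v+tu,\,w]
  \]
  runs from $[v,w]$ to the basepoint. There are two such vectors $u$, and we set
  \[
    H(v,w)=\sum_{u\in S(\lambda_b)}\frac{1+\langle v,u\rangle}{2}\,\delta_{\gamma_u}.
  \]
  Locally over $B$, the two vectors can be chosen continuously, so $H$ is continuous. If $|w|=1$, then both paths are constant. If $|v|=1$, then $\gamma_v$ is constant and has mass one. Hence $H$ descends to a $2$-distributed contraction of $\Th(\xi)$.
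\end{proof}

\begin{example}
  For $n\ge 2$, the space $\R P^n/\R P^1$ is the Thom space of twice the tautological line bundle over $\R P^{n-2}$, so its distributional category is one. It is simply-connected, and its mod $2$ cup-length is $\lfloor n/2\rfloor$. This answers the first half of Question \ref{question}.
\end{example}

This example depends on $2$-torsion in homology. Proposition \ref{line subbundle} cannot be applied directly to the second half of Question \ref{question} by taking a simply-connected base, because then $\lambda$ is trivial and $\Th(\xi)$ is a suspension. We will combine it with the following consequence of the construction of Becker and Gottlieb.

\begin{proposition}
  \label{transfer}
  Let $B$ be a simply-connected closed smooth manifold, and let $\xi$ be a smooth vector bundle over $B$ of rank $m\ge 2$. Let $\pi\colon P\to B$ be a smooth fiber bundle whose fiber $F$ is a closed manifold with $\chi(F)=1$. If there is a smooth embedding $\iota\colon P\to\xi$ over $B$, then $\Th(\pi^*\xi)$ dominates $\Th(\xi)$.
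\end{proposition}

\begin{proof}
  Choose a metric on $\xi$, and let $\nu\subset\pi^*\xi$ be the fiberwise normal bundle of $\iota$. For small $\epsilon>0$, the points $\iota(x)+v$ with $v\in\nu_x$ and $|v|<\epsilon$ form a tubular neighborhood. Consider the composite
  \[
    f\colon\Th(\xi)\to\Th(\nu)\to\Th(\pi^*\xi)\to\Th(\xi)
  \]
  of the collapse onto this neighborhood, the inclusion, and the map covering $\pi$. It is induced by a self-map of the fiberwise one-point compactification of $\xi$ that covers the identity of $B$ and preserves the section at infinity.

  On each fiber $S^m$, this self-map has degree $\chi(F)=1$ by \cite[\S 2]{BG}. (The preimage of a generic vector is the set of critical points of the corresponding height function on $F\subset\R^m$, and the local degrees are given by the parities of the Morse indices.) Since $B$ is simply-connected, $\xi$ is orientable. The map $f^*$ is $H^*(B;\Z)$-linear and fixes the Thom class, so it is an isomorphism. As $\Th(\xi)$ is a simply-connected finite complex, $f$ is a homotopy equivalence.
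\end{proof}

%%%%% Section 3 %%%%%

\section{The complex $X(n,r)$}\label{complex X}

We apply Proposition \ref{transfer} to the projective bundle of $\xi_n(\g)$. The rank of $\xi_n(V_r)$ is fixed while $n$ is arbitrary, so the required embedding does not come from general position, and we have to construct it.

Let $E$ be a $3$-dimensional Euclidean space, and let $\Sym(E)$ be the space of its traceless self-adjoint endomorphisms, with the inner product $\mathrm{tr}(ab)$. We define an $O(E)$-equivariant map
\[
  q\colon\Sym(E)\to\Sym(E),\quad q(a)=a^2-\tfrac{1}{3}\mathrm{tr}(a^2)\cdot 1_E.
\]
The first lemma is the known fact behind the example in \cite{CM}.

\begin{lemma}
  \label{degree zero}
  If $a\ne 0$, then $q(a)\ne 0$. The induced self-map $\bar{q}(a)=q(a)/|q(a)|$ of the unit sphere $S^4\subset\Sym(E)$ is null-homotopic.
\end{lemma}

\begin{proof}
  If $q(a)=0$, then the three eigenvalues of $a$ have the same absolute value. Their sum is zero, so they all vanish. Next, we have $\bar{q}(-a)=\bar{q}(a)$, and the antipodal map of $S^4$ has degree $-1$. Thus $\bar{q}$ has degree zero.
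\end{proof}

\begin{lemma}
  \label{section}
  Let $\eta$ be a Euclidean vector bundle of rank $3$ over a finite complex. Then $\Sym(\eta)$ has a nowhere zero section.
\end{lemma}

\begin{proof}
  Being equivariant, $\bar{q}$ defines a fiberwise self-map of the sphere bundle of $\Sym(\eta)$. This sphere bundle has a section over the $0$-skeleton. Suppose that it has a section $s$ over the $(i-1)$-skeleton, and trivialize the pullback of $\eta$ along the characteristic map of an $i$-cell. On the boundary of this cell, the section $\bar{q}\circ s$ becomes a map $S^{i-1}\to S^4$ that factors through $\bar{q}$. It is null-homotopic by Lemma \ref{degree zero}. Hence $\bar{q}\circ s$ extends over the $i$-skeleton, and we conclude by induction.
\end{proof}

Let $P(E)\cong\R P^2$ be the space of lines in $E$. For $\ell\in P(E)$, let $p_\ell\in\Sym(E)$ be the orthogonal projection onto $\ell$ minus $\frac{1}{3}\cdot 1_E$. The map $\ell\mapsto p_\ell$ is the Veronese embedding.

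\begin{lemma}
  \label{embedding}
  For every nonzero $a\in\Sym(E)$, the map
  \[
    \iota_a\colon P(E)\to\Lambda^2\Sym(E)\oplus\Lambda^2\Sym(E),\quad\ell\mapsto(a\wedge p_\ell,\ q(a)\wedge p_\ell)
  \]
  is a smooth embedding.
\end{lemma}

\begin{proof}
  The map $\iota_a$ is the Veronese embedding followed by the linear map $L(v)=(a\wedge v,q(a)\wedge v)$. We claim that $L(v)\ne 0$ whenever $v\in\Sym(E)$ is nonzero and singular. Otherwise, $a$ and $q(a)$ are both multiples of $v$, so both are singular. Then $a$ has eigenvalues $t,0,-t$ with $t\ne 0$. It follows that $q(a)$ has eigenvalues $t^2/3,-2t^2/3,t^2/3$ and is invertible, a contradiction.

  For $\ell\ne\ell'$, the difference $p_\ell-p_{\ell'}$ is nonzero, and it is singular since it vanishes on $(\ell+\ell')^\perp$. Thus $\iota_a$ is injective by the claim. A nonzero tangent vector of the Veronese surface has the form $x\otimes y+y\otimes x$, so it has rank at most two. Thus $\iota_a$ is also an immersion.
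\end{proof}

\begin{proposition}
  \label{dcat X}
  For $n\ge 0$ and $r\ge 2$, we have $\dcat(X(n,r))=1$.
\end{proposition}

\begin{proof}
  Put $\eta=\xi_n(\g)$ and $\xi=\xi_n(V_r)=(\Lambda^2\Sym(\eta))^{\oplus r}$, and let $\pi\colon P(\eta)\to\HH P^n$ be the projective bundle. By Lemma \ref{section} and smooth approximation, $\Sym(\eta)$ has a nowhere zero smooth section $s$. By Lemma \ref{embedding}, the maps $\iota_{s(b)}$ for $b\in\HH P^n$ embed $P(\eta)$ into the first two summands of $\xi$, over $\HH P^n$. Since $\chi(\R P^2)=1$, Proposition \ref{transfer} shows that $\Th(\pi^*\xi)$ dominates $X(n,r)$.

  For a line $\ell\subset\eta_b$, the elements of $\Sym(\eta_b)$ that vanish on $\ell$ form a plane. The second exterior powers of these planes form a line subbundle of $\pi^*\Lambda^2\Sym(\eta)$, hence of $\pi^*\xi$. Then Propositions \ref{line subbundle} and \ref{basic} (1) give $\dcat(X(n,r))\le 1$. Equality holds because $X(n,r)$ is not contractible.
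\end{proof}

%%%%% Section 4 %%%%%

\section{Weak category}\label{Weak category}

By Propositions \ref{dcat X} and \ref{basic} (2), all cup products of positive-dimensional classes in $X(n,r)$ vanish rationally. As there is no torsion, they vanish with any coefficient ring. So we need a finer lower bound for the category. For a pointed complex $X$, the weak category $\wcat(X)$ is the least $k$ for which the reduced diagonal $X\to X^{\wedge(k+1)}$ is null-homotopic. By \cite{BH}, we have
\begin{equation}
  \label{wcat cat}
  \wcat(X)\le\cat(X).
\end{equation}

Throughout this section, $\Gamma\subset G$ is the generalized quaternion group of order $16$ generated by $e^{\pi i/4}$ and $j$. Its centralizer in $G$ is $\{\pm 1\}$, and $\g^\Gamma=0$.

\begin{lemma}
  \label{no fixed vector}
  $V_r^\Gamma=0$.
\end{lemma}

\begin{proof}
  The element $e^{i\theta}$ acts on $\g$ as the rotation through $2\theta$ about $\R i$. Accordingly,
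  \[
    \Sym(\g)=A_0\oplus A_1\oplus A_2,
  \]
  where $A_0$ is a line fixed by all $e^{i\theta}$, and $A_m$ for $m=1,2$ is a plane on which $e^{i\theta}$ acts as the rotation through $2m\theta$. Then
  \[
    \Lambda^2\Sym(\g)=(A_0\otimes A_1)\oplus(A_0\otimes A_2)\oplus(A_1\otimes A_2)\oplus\Lambda^2A_1\oplus\Lambda^2A_2.
  \]
  The eigenvalues of $e^{\pi i/4}$ are $\pm\sqrt{-1}$ on $A_1$ and $-1$ on $A_2$. So its fixed subspace in $\Lambda^2\Sym(\g)$ is $\Lambda^2A_1\oplus\Lambda^2A_2$. Since $je^{i\theta}j^{-1}=e^{-i\theta}$, the element $j$ preserves $A_1$ and $A_2$ and reverses their orientations. Thus it acts on $\Lambda^2A_1\oplus\Lambda^2A_2$ as $-1$.
\end{proof}

We recall what we need from equivariant stable cohomotopy; a general reference is \cite{LMS}. For representations $U,U'$ of $\Gamma$ and a finite $\Gamma$-CW pair $(Y,Y')$, an element of $\pi_\Gamma^{U-U'}(Y,Y')$ is represented by a pointed $\Gamma$-map
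\[
  (Y/Y')\wedge S^{U'\oplus R}\to S^{U\oplus R}
\]
for some representation $R$. Products are defined by smash products and the diagonal. If $U^\Gamma=(U')^\Gamma=0$, then taking the degree on $\Gamma$-fixed points defines a homomorphism
\[
  \Phi\colon\pi_\Gamma^{U-U'}(\pt)\to\Z,
\]
which is compatible with products. The ring $\pi^0_\Gamma(\pt)$ is the Burnside ring, on which $\Phi$ counts the fixed points of a finite $\Gamma$-set. Let $I$ be its augmentation ideal. Since $\Gamma$ is a $2$-group, we have
\begin{equation}
  \label{Phi I}
  \Phi(I)\subset 2\Z.
\end{equation}
The union of the spheres $S^{4n+3}$ is a contractible free $\Gamma$-complex. So the Segal conjecture, in its form graded by representations, reads as follows.

\begin{theorem}
  \cite{Ca,AHJM}
  \label{Segal}
  For every virtual representation $\alpha$ of $\Gamma$, the projections $S^{4n+3}\to\pt$ induce an isomorphism
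  \[
    \varprojlim_m\pi_\Gamma^\alpha(\pt)/I^m\pi_\Gamma^\alpha(\pt)\xrightarrow{\cong}\varprojlim_n\pi_\Gamma^\alpha(S^{4n+3}).
  \]
\end{theorem}

\begin{corollary}
  \label{nonzero}
  Let $U^\Gamma=(U')^\Gamma=0$, and let $x\in\pi_\Gamma^{U-U'}(\pt)$ satisfy $\Phi(x)\ne 0$. Then the pullback of $x$ to $S^{4n+3}$ is nonzero for all large $n$.
\end{corollary}

\begin{proof}
  Otherwise, the pullback vanishes for infinitely many $n$, hence for all $n$. By Theorem \ref{Segal}, $x$ lies in $I^m\pi_\Gamma^{U-U'}(\pt)$ for every $m$. Then $\Phi(x)$ is divisible by every power of $2$ by \eqref{Phi I}, which is impossible.
\end{proof}

We also need integration along fibers. Let $p\colon N\to Y$ be a smooth $\Gamma$-equivariant fiber bundle with closed fibers over a compact $\Gamma$-manifold, and suppose that its vertical tangent bundle is equivariantly identified with $N\times\g$. Embed $N$ equivariantly in $Y\times R$ over $Y$, for some representation $R$, and let $\nu$ be the normal bundle. Then $\nu\oplus\g\cong N\times R$, so the Pontryagin--Thom collapse is a $\Gamma$-map
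\begin{equation}
  \label{PT}
  Y_+\wedge S^{R\oplus\g}\to\Th(\nu\oplus\g)=N_+\wedge S^R.
\end{equation}
For $Y'=\emptyset$ or $\partial Y$, it induces a homomorphism
\[
  p_!\colon\pi_\Gamma^{U}(N,p^{-1}(Y'))\to\pi_\Gamma^{U-\g}(Y,Y').
\]
Any two embeddings become isotopic over $Y$ after enlarging $R$. Hence $p_!$ does not depend on the embedding, and it commutes with pullbacks of bundles.

Let $G^c$ denote $G$ with $\Gamma$ acting by conjugation. The right-invariant vector fields identify its tangent bundle equivariantly with $G^c\times\g$. For a representation $U$, let $e_U\in\pi_\Gamma^U(G^c)$ be the class of the constant map to $0\in S^U$. Integrating it along $G^c\to\pt$, we obtain a class
\[
  c_U\in\pi_\Gamma^{U-\g}(\pt).
\]

\begin{lemma}
  \label{Phi c}
  If $U^\Gamma=0$, then $\Phi(c_U)=2$.
\end{lemma}

\begin{proof}
  The class $c_U$ is represented by the composite
  \[
    S^{R\oplus\g}\to G^c_+\wedge S^R\to S^R\to S^{R\oplus U}
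  \]
  of \eqref{PT}, the projection and the inclusion. We have $(G^c)^\Gamma=\{\pm 1\}$ and $\g^\Gamma=U^\Gamma=0$. At each of the two fixed points, the isomorphism $\nu\oplus\g\cong R$ restricts to the identity map of $\nu^\Gamma=R^\Gamma$. Thus, on fixed points, the composite collapses $S^{R^\Gamma}$ onto two small discs and maps each of them onto $S^{R^\Gamma}$ with degree one.
\end{proof}

The next lemma shows that, on $S^{4n+3}$, the class $c_U$ comes from a Thom space on which $\Gamma$ acts trivially.

\begin{lemma}
  \label{class u}
  Let $U$ be a representation of $G$, let $\Gamma$ act trivially on $T=\Th(\xi_n(U))$, and let $z\colon S^{4n+3}\to\HH P^n\to T$ be the projection followed by the zero section. Then there is a class $u\in\pi_\Gamma^{U-\g}(T,*)$ such that $z^*(u)$ is the pullback of $c_U$ to $S^{4n+3}$.
\end{lemma}

\begin{proof}
  Let $G$ act diagonally on $N=S^{4n+3}\times D(U)$. This action is free, and the orbit map $p\colon N\to D(\xi_n(U))$ is $\Gamma$-equivariant for the trivial action on the base. The infinitesimal action of $G$ identifies the vertical tangent bundle equivariantly with $N\times\g$. The projection $N\to D(U)/S(U)=S^U$ defines a class $\theta\in\pi_\Gamma^U(N,\partial N)$, and we set
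  \[
    u=p_!(\theta)\in\pi_\Gamma^{U-\g}(D(\xi_n(U)),S(\xi_n(U)))=\pi_\Gamma^{U-\g}(T,*).
  \]
  The pullback of $p$ along the $\Gamma$-map $y\mapsto[y,0]$ from $S^{4n+3}$ is identified with the product bundle $S^{4n+3}\times G\to S^{4n+3}$ by means of
  \[
    S^{4n+3}\times G\to N,\quad(y,g)\mapsto(gy,0).
  \]
  Since $\gamma gy=(\gamma g\gamma^{-1})\gamma y$, the action of $\Gamma$ on the second factor is conjugation. The trivialization of the vertical tangent bundle pulls back to the right-invariant one, and $\theta$ pulls back to the class of the constant map to $0\in S^U$. Thus the bundle, the trivialization and the class are all pulled back from $G^c\to\pt$. The statement now follows from the naturality of integration along fibers.
\end{proof}

\begin{theorem}
  \label{wcat unbounded}
  Let $U$ be a nonzero representation of $G$ with $U^\Gamma=0$. Then $\wcat(\Th(\xi_n(U)))$ tends to infinity with $n$.
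\end{theorem}

\begin{proof}
  Fix $k\ge 1$. By Lemma \ref{Phi c}, $\Phi(c_U^k)=2^k\ne 0$. Then, for all large $n$, Corollary \ref{nonzero} and Lemma \ref{class u} give $z^*(u^k)\ne 0$, and in particular $u^k\ne 0$. The class $u^k$ is the pullback of the $k$-fold smash power of $u$ along the reduced diagonal $T\to T^{\wedge k}$. As $\Gamma$ acts trivially on both spaces, any null-homotopy of this map would be equivariant. Hence the map is essential, that is, $\wcat(T)\ge k$.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main1}]
  Proposition \ref{dcat X} gives $\dcat(X(n,r))=1$, and then Proposition \ref{basic} (3) gives $\dTC(X(n,r))\le 3$. By Lemma \ref{no fixed vector}, Theorem \ref{wcat unbounded} and \eqref{wcat cat}, $\cat(X(n,r))$ tends to infinity with $n$. So does $\TC(X(n,r))$, which is at least $\cat(X(n,r))$.
\end{proof}

\begin{proof}
  [Proof of Corollary \ref{all pairs}]
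  By \eqref{cells}, $\cat(X(0,2))=1$ and $\cat(X(n+1,2))\le\cat(X(n,2))+1$. These numbers are unbounded by Theorem \ref{main1}, so $\cat(X(n,2))=b$ for some $n$. By Proposition \ref{basic} (2), $\dcat(\C P^a)=\cat(\C P^a)=a$. The wedge formulas for $\dcat$ and $\cat$ now show that $X=X(n,2)\vee\C P^a$ has the required properties.
\end{proof}

%%%%% Section 5 %%%%%

\section{Proof of Theorem \ref{main2}}\label{manifolds}

We pass from a complex to the boundary of a thickening of it. Covering the boundary by two copies of a thickening would double the number of paths. We show that one additional path is enough. The following lemma takes care of continuity.

\begin{lemma}
  \label{continuity}
  Let $Y,Z,Z'$ be separable metric spaces, let $H\colon Y\to\B_k(Z)$ be continuous, and put
  \[
    \widehat{Y}=\{(y,z)\in Y\times Z\mid z\in\supp H(y)\}.
  \]
  Let $d\colon\widehat{Y}\to[0,\infty)$ be bounded and continuous, and let $g\colon\{d>0\}\to Z'$ be continuous. Then the finite measure
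  \[
    \sum_{z\in\supp H(y)}H(y)(z)\,d(y,z)\,\delta_{g(y,z)},
  \]
  in which the terms with $d(y,z)=0$ are omitted, depends weakly continuously on $y$.
\end{lemma}

\begin{proof}
  Let $\varphi$ be a bounded continuous function on $Z'$. Then $\psi=d\cdot(\varphi\circ g)$, extended by zero, is a bounded continuous function on $\widehat{Y}$. We must show that $\sum_zH(y)(z)\psi(y,z)$ is continuous in $y$. Let $y_i\to y$ and $\epsilon>0$. Choose disjoint open balls $O_z$ about the points $z\in\supp H(y)$ such that $|\psi(y_i,z')-\psi(y,z)|<\epsilon$ for all large $i$ and all $z'\in O_z\cap\supp H(y_i)$. By weak convergence, $H(y_i)(O_z)$ tends to $H(y)(z)$, and the mass of $H(y_i)$ outside these balls tends to zero. Hence the sums for $y_i$ and $y$ differ by less than $2\epsilon$ for large $i$.
\end{proof}

\begin{proposition}
  \label{boundary}
  Let $W$ be a compact connected smooth $N$-manifold with nonempty boundary, and let $m=N+2$. If $\dcat(W)\le 1$, then $M=\partial(W\times D^m)$ satisfies $\dcat(M)\le 2$.
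\end{proposition}

\begin{proof}
  We first enlarge the target of the paths. Choose a closed collar of $\partial W$. Let $\rho\colon W\to[0,1]$ be the collar coordinate, normalized to be $1$ on $\partial W$ and extended by $0$ outside the collar. Then $M$ is given by the equation $\max\{\rho(w),|y|\}=1$. Put
  \[
    M'=\{(w,y)\in W\times D^m\mid\rho(w)>0\text{ or }y\ne 0\}.
  \]
  Dividing the coordinates $\rho(w)$ and $y$ by $\max\{\rho(w),|y|\}$ defines a deformation retraction of $M'$ onto $M$. So it suffices to assign continuously to each point of $M$ a probability measure on at most three paths in $M'$, running from that point to a fixed basepoint of $M$.

  Let $H$ be a $2$-distributed contraction of $W$ to $w_0$, and put
  \[
    \widehat{W}=\{(w,\gamma)\in W\times PW\mid\gamma\in\supp H(w)\}.
  \]
  The set $B$ of points $w$ with $|\supp H(w)|=2$ is open. Near a point of $B$, the two paths in the support vary continuously, so $\widehat{W}$ restricts to a double covering $\widehat{B}\to B$. Let $e\in\R^m$ be the last basis vector. Since $B$ has dimension at most $N$, there is a continuous map
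  \[
    u\colon\widehat{B}\to S^N\subset e^\perp
  \]
  which takes opposite values at the two points of each fiber. Over the closed set $A=W\setminus B$, the map $H$ is an ordinary homotopy from the inclusion to the constant map $w_0$. As $W$ is an ANR, this extends to such a homotopy $h$ on an open neighborhood $A'$ of $A$. Choose a continuous function $s\colon W\to[0,1]$ which is $0$ on a neighborhood of $A$ and $1$ outside $A'$. Then
  \[
    v(w,\gamma)=\frac{e+s(w)u(w,\gamma)}{|e+s(w)u(w,\gamma)|}
  \]
  is a continuous map $\widehat{W}\to S^{m-1}$, where $v=e$ over $A$. Note that $\langle v,e\rangle>0$.

  We now define the paths, with basepoint $(w_0,e)$. For $(w,y)\in M$ and $\gamma\in\supp H(w)$, write $v=v(w,\gamma)$ and set
  \[
    d(w,y,\gamma)=\rho(w)+\bigl|\,y+|y|v\,\bigr|.
  \]
  The segment from $y$ to $v$ contains the origin exactly when $y=-|y|v$. So if $d(w,y,\gamma)>0$, then we get a path $\alpha(w,y,\gamma)$ in $M'$ by going straight from $(w,y)$ to $(w,v)$, then straight to $(w,e)$, and then along $(\gamma(t),e)$. Next, set
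  \[
    d_0(w,y)=(1-s(w))\max\{0,-\langle y,e\rangle\}.
  \]
  If $d_0(w,y)>0$, then $w\in A'$ and $\langle y,e\rangle<0$. In this case we get a path $\beta(w,y)$ in $M'$ by going straight from $(w,y)$ to $(w,-e)$, then along $(h(w,t),-e)$, and then along a fixed half circle from $(w_0,-e)$ to $(w_0,e)$. Consider the measure
  \[
    \mu(w,y)=d_0(w,y)\,\delta_{\beta(w,y)}+\sum_{\gamma\in\supp H(w)}H(w)(\gamma)\,d(w,y,\gamma)\,\delta_{\alpha(w,y,\gamma)},
  \]
  where the terms of mass zero are omitted. It is supported on at most three paths, and it is continuous in $(w,y)$ by Lemma \ref{continuity}.

  It remains to check that $\mu(w,y)\ne 0$, for then we may divide by the total mass. Suppose that $d(w,y,\gamma)=0$ for all $\gamma\in\supp H(w)$. Then $\rho(w)=0$, so $|y|=1$, and $y=-v(w,\gamma)$ for every such $\gamma$. If $s(w)>0$, then $w\in B$ and the two vectors $v(w,\gamma)$ are distinct, which is impossible. Hence $s(w)=0$ and $y=-e$, so that $d_0(w,y)=1$.
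\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main2}]
  Choose $r\ge 2$ with $10r>q$. By Theorem \ref{main1}, there is $n$ such that $X=X(n,r)$ satisfies $\cat(X)\ge k$. For some $N>10r$, there is a compact smooth $N$-dimensional submanifold $W\subset\R^N$ homotopy equivalent to $X$, namely a regular neighborhood of a polyhedron of that homotopy type. Let $m=N+2$ and $M=\partial(W\times D^m)$, with the corners rounded.

  The space $M'\simeq M$ in the proof of Proposition \ref{boundary} is obtained from $W\times D^m$ by deleting a closed subset of $W\times\{0\}$. By general position, $\pi_i(M)\cong\pi_i(W)$ for $i\le m-2$, so $M$ is $q$-connected. The projection $M\to W$ has the section $w\mapsto(w,e)$. Thus $M$ dominates $X$, and
  \[
    \TC(M)\ge\cat(M)\ge k.
  \]
  The section also splits the homology exact sequence of the pair $(W\times D^m,M)$. By Lefschetz duality, we get
  \[
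    H_i(M;\Z)\cong H_i(X;\Z)\oplus H^{N+m-1-i}(X;\Z),
  \]
  which is torsion-free. Since $H^{10r}(M;\Q)\ne 0$ and $0<10r<\dim M$, Poincar\'e duality shows that the rational cup-length of $M$ is at least two. Then $\dcat(M)=2$ by Propositions \ref{basic} (2) and \ref{boundary}. Finally, $\dTC(M)\le 8$ by Proposition \ref{basic} (3).
\end{proof}

%%%%% Section 6 %%%%%

\section{The symplectic group $Sp(2)$}\label{Sp2}

We use the standard cell decomposition
\[
  Sp(2)=Q\cup e^{10},\quad Q=S^3\cup_\omega e^7.
\]
For a space $F$, let $\sigma\colon F\star F\to\B_2(F)$ be the map from the join which sends $tx+(1-t)y$ to $t\delta_x+(1-t)\delta_y$. The description of the symmetric join of a sphere used in the next proof is classical; see \cite{KK}.

\begin{lemma}
  \label{sigma null}
  The map $\sigma\colon S^2\star S^2\to\B_2(S^2)$ is null-homotopic.
\end{lemma}

\begin{proof}
  Regard $S^2\star S^2$ as the unit sphere of $\R^3\oplus\R^3$. The map $\sigma$ factors through the quotient by the involution $(x,y)\mapsto(y,x)$. In the coordinates $x+y$ and $x-y$, this involution is $1\oplus(-1)$. So the quotient map is the triple suspension
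  \[
    \Sigma^3\kappa\colon S^5\to\Sigma^3\R P^2
  \]
  of the double covering $\kappa\colon S^2\to\R P^2$. The group $\pi_5(\Sigma^3\R P^2)\cong\Z/2$ is generated by the Hopf map into the bottom cell $S^4$, which is detected by $\mathrm{Sq}^2$. The cofiber of $\kappa$ is $\R P^3$, where $\mathrm{Sq}^2$ vanishes on $H^1$. Hence $\Sigma^3\kappa$ is null-homotopic.
\end{proof}

\begin{lemma}
  \label{dcat Q}
  $\dcat(Q)=1$.
\end{lemma}

\begin{proof}
  Let $G_1\to Q$ be the first Ganea fibration, that is, the fiberwise join of two copies of the path fibration $PQ\to Q$. Its fiber is $\Omega Q\star\Omega Q$. Let $E_2\subset\B_2(PQ)$ be the subspace of measures supported in a single fiber of the path fibration. By \cite[\S 5]{DJ}, the projection $E_2\to Q$ is a Hurewicz fibration with fiber $\B_2(\Omega Q)$, and its sections are the $2$-distributed contractions of $Q$. Forgetting the order defines a map $G_1\to E_2$ over $Q$, which is $\sigma$ on the fibers.

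  Up to homotopy, $\Omega Q$ is obtained from $S^2$ by attaching cells of dimension at least $4$. Hence $\Omega Q\star\Omega Q$ is obtained from $S^2\star S^2=S^5$ by attaching cells of dimension at least $7$. In particular, $G_1\to Q$ has a section over $S^3$. The obstruction to extending it over the $7$-cell, which is the Berstein--Hilton Hopf invariant of $\omega$ \cite{BH,CLOT}, lies in $\pi_6(\Omega Q\star\Omega Q)$. Every element of this group comes from $\pi_6(S^2\star S^2)$. By Lemma \ref{sigma null} and the naturality of $\sigma$, the image of the obstruction in $\pi_6(\B_2(\Omega Q))$ is zero. Thus the induced section of $E_2\to Q$ over $S^3$ extends over $Q$. As $Q$ is not contractible, $\dcat(Q)=1$.
\end{proof}

\begin{proof}
  [Proof of Proposition \ref{main3}]
  Cover $Sp(2)$ by the open $10$-cell and the complement of its center. The first set is contractible, so it carries a continuous choice of one path to the basepoint. The second set deformation retracts onto $Q$, so by Lemma \ref{dcat Q} it carries a continuous choice of measures on at most two such paths. Combining these by a partition of unity gives $\dcat(Sp(2))\le 2$. The rational cup-length of $Sp(2)$ is two, so $\dcat(Sp(2))=\dTC(Sp(2))=2$ by Proposition \ref{basic} (2) and (5). On the other hand, $\cat(Sp(2))=3$ by Schweitzer \cite{S}, and $\TC=\cat$ for connected Lie groups by \cite{F2}.
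\end{proof}

%%%%% Section 7 %%%%%

\section{Open problems}\label{Problems}

Theorem \ref{Segal} is a statement about inverse limits, and our use of it gives no rate of growth.

\begin{problem}
  How fast does $\cat(X(n,2))$ grow with $n$?
\end{problem}

The values of $\dcat$ in Theorems \ref{main1} and \ref{main2} are optimal, but we do not know whether the bounds for $\dTC$ are.

\begin{problem}
  Is $\TC$ unbounded on simply-connected finite complexes with torsion-free homology and $\dTC=2$?
\end{problem}

A simply-connected closed manifold of distributional category one is a rational homology sphere. The cup-length bound says nothing about its torsion.

\begin{problem}
  Is every simply-connected closed manifold of distributional category one a homotopy sphere?
\end{problem}

Finally, the rational cup-length gives $\dcat(Sp(n))\ge n$, and Proposition \ref{main3} shows that this is an equality for $n=2$.

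\begin{problem}
  Is $\dcat(Sp(n))=n$ for all $n$?
\end{problem}

\begin{thebibliography}{AHJM}

\bibitem[AHJM]{AHJM} J.F. Adams, J.-P. Haeberly, S. Jackowski and J.P. May, A generalization of the Segal conjecture, Topology \textbf{27} (1988), 7--21.

\bibitem[Ba]{Ba} T. Bartsch, On the existence of Borsuk--Ulam theorems, Topology \textbf{31} (1992), 533--543.

\bibitem[BG]{BG} J.C. Becker and D.H. Gottlieb, The transfer map and fiber bundles, Topology \textbf{14} (1975), 1--12.

\bibitem[BH]{BH} I. Berstein and P.J. Hilton, Category and generalized Hopf invariants, Illinois J. Math. \textbf{4} (1960), 437--451.

\bibitem[Ca]{Ca} G. Carlsson, Equivariant stable homotopy and Segal's Burnside ring conjecture, Ann. of Math. (2) \textbf{120} (1984), 189--224.

\bibitem[CM]{CM} P.E. Conner and D. Montgomery, An example for $SO(3)$, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 1918--1922.

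\bibitem[CLOT]{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e, \emph{Lusternik--Schnirelmann Category}, Math. Surveys Monogr. \textbf{103}, Amer. Math. Soc., 2003.

\bibitem[Dr]{Dr} A. Dranishnikov, On distributional topological complexity of groups and manifolds, arXiv:2509.16759.

\bibitem[DJ]{DJ} A. Dranishnikov and E. Jauhari, Distributional topological complexity and LS-category, in: \emph{Topology and AI} (M. Farber and J. Gonz\'alez, eds.), EMS Press; arXiv:2401.04272.

\bibitem[F1]{F1} M. Farber, Topological complexity of motion planning, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem[F2]{F2} M. Farber, Instabilities of robot motion, Topology Appl. \textbf{140} (2004), 245--266.

\bibitem[J]{J} E. Jauhari, Distributional category of manifolds, arXiv:2408.11036.

\bibitem[JK]{JK} E. Jauhari and B. Knudsen, Motion planning invariants and families of subgroups, arXiv:2609.30579.

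\bibitem[JO]{JO} E. Jauhari and J. Oprea, Bochner-type theorems for distributional category, arXiv:2505.21763.

\bibitem[KK]{KK} S. Kallel and R. Karoui, Symmetric joins and weighted barycenters, Adv. Nonlinear Stud. \textbf{11} (2011), 117--143.

\bibitem[KW]{KW} B. Knudsen and S. Weinberger, Analog category and complexity, arXiv:2401.15667.

\bibitem[LMS]{LMS} L.G. Lewis, Jr., J.P. May and M. Steinberger, \emph{Equivariant Stable Homotopy Theory}, Lecture Notes in Math. \textbf{1213}, Springer, 1986.

\bibitem[S]{S} P.A. Schweitzer, Secondary cohomology operations induced by the diagonal mapping, Topology \textbf{3} (1965), 337--355.

\end{thebibliography}

\end{document}
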